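\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\D}{\mathcal D}
\newcommand{\HH}{\mathcal H}
\newcommand{\Lie}{\mathcal L}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\nb}{\nabla^{bl}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}
\title[Legendre foliations and closed $(\kappa,\mu)$-spaces]{Rigidity of Legendre foliations and closed contact metric $(\kappa,\mu)$-spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give necessary and sufficient conditions for a contact form to admit a compatible non-Sasakian contact metric $(\kappa,\mu)$-structure. In dimension at least $5$ it is enough to have two transverse Legendre foliations, one of which has a definite and partially parallel Pang invariant. On a closed manifold a single negative definite foliation with vanishing Cartan tensor is enough. We then show that a closed non-Sasakian $(\kappa,\mu)$-space $M$ of dimension at least $5$ has the homotopy type of a closed Sasakian manifold if and only if its Boeckx invariant satisfies $|I_M|>1$. Finally, closed $(\kappa,\mu)$-spaces with $I_M=-1$ exist in dimensions $3$, $5$ and $7$ only.
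\end{abstract}

\maketitle

\section{Introduction}

Contact metric $(\kappa,\mu)$-spaces, introduced by Blair, Koufogiorgos and Papantoniou (\cite{BKP}), are the contact metric manifolds $(M,\varphi,\xi,\eta,g)$ on which
\begin{equation}\label{km}
R_{XY}\xi=\kappa\left(\eta(Y)X-\eta(X)Y\right)+\mu\left(\eta(Y)hX-\eta(X)hY\right)
\end{equation}
for two constants $\kappa\leq1$ and $\mu$, where $h=\frac12\Lie_\xi\varphi$. The value $\kappa=1$ corresponds to Sasakian manifolds. For $\kappa<1$, Boeckx (\cite{Boeckx}) classified these spaces locally by means of the number
\[
I_M=\frac{1-\frac{\mu}{2}}{\sqrt{1-\kappa}}.
\]
The local models come from unit tangent bundles of Riemannian space forms when $I_M>-1$ and, as Loiudice and Lotta showed (\cite{LL1}, see also \cite{LL2}), of Lorentzian space forms when $I_M\leq-1$.

When $\kappa<1$, the eigendistributions of $h$ on $\ker\eta$ define two transverse Legendre foliations. Cappelletti Montano (\cite{CM}) used this fact to study which contact forms admit a compatible $(\kappa,\mu)$-structure. His main result involves the Pang invariants $\Pi_{\F_i}$, their extensions $\overline\Pi_{\F_i}$ and the bi-Legendrian connection $\nb$, all of which are recalled in \S\ref{legendre}.

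\begin{theorem}[{\cite[Theorem 3.3]{CM}}]\label{old}
Let $(\F_1,\F_2)$ be a bi-Legendrian structure on $(M,\eta)$ with both foliations definite and $\nb\Pi_{\F_1}=\nb\Pi_{\F_2}=0$. Suppose that $\Pi_{\F_1}=ab\,\overline\Pi_{\F_2}$ on $T\F_1$ and $\Pi_{\F_2}=ab\,\overline\Pi_{\F_1}$ on $T\F_2$, where the constants $a$, $b$ have the signs of $\F_1$, $\F_2$. Then $\eta$ admits a compatible $(\kappa,\mu)$-structure with
\begin{equation}\label{constants}
\kappa=1-\frac{(a-b)^2}{16},\qquad \mu=2-\frac{a+b}{2}.
\end{equation}
\end{theorem}

A companion theorem in \cite{CM} treats the case of one flat foliation, and a corollary states that every $(\kappa,\mu)$-space with $|I_M|>1$ admits a compatible Sasakian structure. Other criteria start from additional tensors: a contact metric structure with $\eta$-parallel $h$ (\cite{BC}), an almost bi-paracontact structure (\cite{CM2}), a K-contact structure (\cite{CCM}) or a paracontact $(\kappa,\mu)$-structure (\cite{CKM}).

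In this paper we remove most of the hypotheses of Theorem \ref{old} and prove the converse of its corollary for closed manifolds. The equation $\nb\Pi_{\F_1}=0$ has three components: along $\F_1$, along $\F_2$ and along $\xi$. We prove that, in dimension at least $5$ and for definite foliations, \emph{any two of these components} produce a $(\kappa,\mu)$-structure (Theorem \ref{two}). The parallelism of $\Pi_{\F_2}$ and the two algebraic identities are not needed. If the component along $\F_1$ is one of the two, nothing at all need be assumed about $\Pi_{\F_2}$. Examples show that no single component suffices.

On closed manifolds we can go further and discard the second foliation. A closed contact manifold admits a compatible $(\kappa,\mu)$-structure with $I_M<1$ if and only if it carries \emph{one} negative definite Legendre foliation whose Pang invariant is parallel along its own leaves (Theorem \ref{one}). For positive definite foliations this condition does not suffice.

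We then turn to the topology of closed $(\kappa,\mu)$-spaces. Every pair $(\kappa,\mu)$ with $\kappa<1$ occurs on a closed manifold in every odd dimension $\geq3$, with one exception which the local theory does not detect: the value $I_M=-1$ occurs only in dimensions $3$, $5$ and $7$ (Theorem \ref{existence}). Moreover, in dimension at least $5$, a closed $(\kappa,\mu)$-space with $|I_M|\leq1$ is not even homotopy equivalent to a closed Sasakian manifold, and its contact distribution is defined by no K-contact form (Theorem \ref{sasaki}). As a consequence, the five classes into which $(\kappa,\mu)$-spaces are divided in \cite{CM} are distinguished by the homotopy type.

\section{Preliminaries}

\subsection{Contact geometry}

Manifolds are smooth and connected, and \emph{closed} means compact without boundary. Let $\eta$ be a contact form on $M^{2n+1}$, with Reeb vector field $\xi$ and contact distribution $\D=\ker\eta$. Our convention is $2d\eta(X,Y)=X\eta(Y)-Y\eta(X)-\eta([X,Y])$. A \emph{compatible contact metric structure} consists of a Riemannian metric $g$ and a tensor field $\varphi$ with
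\[
\varphi^2=-I+\eta\otimes\xi,\qquad d\eta=g(\cdot,\varphi\,\cdot),\qquad \eta=g(\cdot,\xi).
\]
It is \emph{K-contact} if $h=0$ and \emph{Sasakian} if \eqref{km} holds with $\kappa=1$. Sasakian structures are K-contact. From now on the terms \emph{$(\kappa,\mu)$-structure} and \emph{$(\kappa,\mu)$-space} refer to the case $\kappa<1$.

We shall use the following facts about closed manifolds (\cite[Chapter 7]{BG}).
\begin{enumerate}
\item[(S1)] The contact distribution of a K-contact (respectively, Sasakian) structure also underlies a K-contact (respectively, Sasakian) structure with periodic Reeb flow.
\item[(S2)] The orbit space of a periodic Sasakian Reeb flow is a normal projective variety with quotient singularities.
\item[(S3)] A Sasakian manifold $M^{2n+1}$ has even first Betti number, and every product of $n+1$ elements of $H^1(M;\R)$ vanishes.
\end{enumerate}
The last assertion holds because classes of degree one are basic, while by the transverse Lefschetz theorem a basic class of degree $n+1$ is a multiple of $[d\eta]$.

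\subsection{Legendre foliations}\label{legendre}

A \emph{Legendre distribution} is a rank $n$ subbundle of $\D$ on which $d\eta$ vanishes. If it is integrable, it defines a \emph{Legendre foliation} $\F$. The \emph{Pang invariant} of $\F$ (\cite{Pang}) is the symmetric form
\[
\Pi_\F(X,X')=-(\Lie_X\Lie_{X'}\eta)(\xi)=2d\eta([\xi,X],X'),\qquad X,X'\in\Gamma(T\F).
\]
The foliation is called \emph{positive definite}, \emph{negative definite} or \emph{flat} if $\Pi_\F$ is positive definite, negative definite or identically zero. In the definite case the Libermann operator $\Lambda:TM\to T\F$ is defined by $\Pi_\F(\Lambda Z,X)=d\eta(Z,X)$, and on a complementary distribution one puts $\overline\Pi_\F=\Pi_\F(\Lambda\cdot,\Lambda\cdot)$.

The annihilator of $T\F$ is spanned by $\eta$ and the forms $\Lie_X\eta=2d\eta(X,\cdot)$ with $X\in T\F$, and it is preserved by Lie derivatives along $\F$. Hence the formula
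\begin{equation}\label{leaf}
\Lie_X\Lie_{X'}\eta=\Lie_{\nabla^\F_XX'}\eta-\Pi_\F(X,X')\,\eta
\end{equation}
defines a connection $\nabla^\F$ on the leaves. We call $C_\F(X,X',X'')=(\nabla^\F_X\Pi_\F)(X',X'')$ the \emph{Cartan tensor} of $\F$. It depends only on $\eta$ and $\F$. Applying $[\Lie_X,\Lie_{X'}]=\Lie_{[X,X']}$ to $\eta$ shows that $\nabla^\F$ is torsion free. Applying it to $\Lie_{X''}\eta$ gives, for the curvature $R^\F$ of $\nabla^\F$,
\begin{gather}
R^\F(X,X')X''=\Pi_\F(X',X'')X-\Pi_\F(X,X'')X',\label{gauss}\\
C_\F(X,X',X'')=C_\F(X',X,X'').\label{codazzi}
\end{gather}

Two complementary Legendre distributions $L_1,L_2\subset\D$ determine the \emph{bi-Legendrian connection} (\cite{CM0}). It is the unique connection $\nb$ which preserves $L_1$, $L_2$, $\xi$, $d\eta$ and satisfies
\begin{equation}\label{bl}
\nb_ZX=[Z,X]_{L_i}\qquad\text{for } X\in\Gamma(L_i),\ Z\in\Gamma(L_j\oplus\R\xi),\ i\neq j,
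\end{equation}
where the subscript denotes projection. If $L_i=T\F_i$ for two foliations, the pair $(\F_1,\F_2)$ is a \emph{bi-Legendrian structure}. For $X,X'\in\Gamma(T\F_1)$ and $Y\in\Gamma(L_2)$ we have
\[
(\Lie_X\Lie_{X'}\eta)(Y)=2X\,d\eta(X',Y)-2d\eta(X',[X,Y])=2d\eta(\nb_XX',Y).
\]
Thus $\nb$ restricts to $\nabla^{\F_1}$ on the leaves of $\F_1$, and likewise for $\F_2$.

\begin{theorem}[\cite{CD}]\label{CD}
A contact metric structure with $h\neq0$ is a $(\kappa,\mu)$-structure if and only if there are two orthogonal Legendre foliations whose bi-Legendrian connection preserves $g$, $\varphi$ and $h$. These are then the \emph{eigenfoliations} $\D(\pm\lambda)$ of $h$, where $\lambda=\sqrt{1-\kappa}$, and
\begin{equation}\label{pang}
\Pi_{\D(\pm\lambda)}=(2-\mu\pm2\lambda)\,g|_{\D(\pm\lambda)}.
\end{equation}
\end{theorem}

\subsection{Unit tangent bundles}

Let $N^{n+1}$ carry a metric $\ip{\cdot}{\cdot}$ which is either Riemannian or Lorentzian of signature $(+,-,\dots,-)$. From now on $R$ denotes its curvature tensor. We say that $N$ has constant curvature $K$ if $R(A,B)C=K(\ip BCA-\ip ACB)$.

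On $T_1N=\{v:\ip vv=1\}$, with projection $\pi$, consider the contact form $\eta(Z)=\ip v{\pi_*Z}$. Its Reeb field $\xi$ is the geodesic spray. The metric is definite on the bundle $E=v^\perp\subset\pi^*TN$, and the Levi Civita connection projects to a metric connection $D$ on $E$. Each $X\in E$ has a vertical lift $X^V$ and a horizontal lift $X^H$, and these lifts span $\D$. Writing $JX=R(X,v)v$, we have the standard formulas
\begin{equation}\label{brackets}
\begin{gathered}
{}[\xi,X^V]=(D_\xi X)^V-X^H,\qquad [\xi,X^H]=(D_\xi X)^H+(JX)^V,\\
[X^V,Y^V]=(D_{X^V}Y-D_{Y^V}X)^V,\\
[X^V,Y^H]=(D_{X^V}Y)^H-(D_{Y^H}X)^V-\ip XY\xi,\\
[X^H,Y^H]=(D_{X^H}Y-D_{Y^H}X)^H-(R(X,Y)v)^V.
\end{gathered}
\end{equation}
In particular $2d\eta(X^V,Y^H)=\ip XY$. The fibres form a Legendre foliation, called \emph{vertical}, with Pang invariant $\Pi(X^V,Y^V)=\ip XY$.

On the fibre over $x$, the ordinary derivatives along $X^V$ of the $T_xN$-valued functions $v$ and $Y$ are
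\begin{equation}\label{fibre}
X^V(v)=X,\qquad X^V(Y)=D_{X^V}Y-\ip XYv.
\end{equation}
So along the fibres $D$ has curvature $Z\mapsto\ip YZX-\ip XZY$. Comparing \eqref{fibre} with \eqref{leaf}, we see that $D$ is the connection $\nabla^\F$ of the vertical foliation, whose Cartan tensor therefore vanishes.

\section{The main results}

Our first step is the converse of the last remark. The link between Legendre foliations and Finsler geometry is due to Pang (\cite{Pang}), and the argument below is the classical characterization of quadrics by the vanishing of the cubic form (\cite{NS}).

\begin{lemma}\label{model}
Let $\F$ be a definite Legendre foliation with $C_\F=0$. Then $(M,\eta,\F)$ is locally isomorphic to some $T_1N$ with its vertical foliation, where $N$ is Riemannian if $\F$ is positive and Lorentzian if $\F$ is negative. The transition map between two such charts is locally the differential of an isometry.
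\end{lemma}

\begin{proof}
Let $\pi:U\to N$ be the projection of a foliated chart onto its space of plaques. The annihilator of $T\F$ is $\pi^*T^*N$, and on its sections $\Lie_X$, $X\in T\F$, is the ordinary derivative along the plaques. Thus $\eta$ defines a map $p:U\to T^*N$ over $N$ which pulls the Liouville form back to $\eta$. It is an immersion, since $dp(X)=\Lie_X\eta\neq0$ for $0\neq X\in T\F$. Define a metric $q$ on $\pi^*T^*N$ by
\[
q(\eta,\eta)=1,\qquad q(\eta,\Lie_X\eta)=0,\qquad q(\Lie_X\eta,\Lie_{X'}\eta)=\Pi_\F(X,X').
\]
By \eqref{leaf} and $C_\F=0$, the form $q$ is constant along the plaques. So it is dual to a metric on $N$ of the stated signature, and $p$ is a local diffeomorphism into $\{q=1\}\cong T_1N$. The construction uses only $\eta$ and $\F$, and on $T_1N$ it returns the given metric. This proves the last assertion.
\end{proof}

Consequently the bundle $E\cong T\F$, the connection $D$, the horizontal distribution $\HH=\{X^H\}$ and the tensors $J$ and $R(X,Y)v$ are defined on all of $M$. We say that a definite Legendre foliation has \emph{constant curvature} $K$ if its Cartan tensor vanishes and all the local manifolds $N$ have constant curvature $K$.

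The Legendre distributions complementary to $\F$ are the graphs
\[
\G=\{X^S:=X^H+(SX)^V,\ X\in E\}
\]
of the symmetric endomorphisms $S$ of $E$. We put
\[
T_S(X,Y,Z)=\ip{(D_{X^V}S)Y+(D_{Y^V}S)X}{Z}.
\]

\begin{lemma}\label{graph}
Let $\F$ be definite with $C_\F=0$, and let $\nb$ be the bi-Legendrian connection of $(\F,\G)$. Then:
\begin{enumerate}
\item[(a)] $(\nb_\xi\Pi_\F)(X^V,Y^V)=-2\ip{SX}Y$ and $(\nb_{Z^S}\Pi_\F)(X^V,Y^V)=T_S(X,Y,Z)$;
\item[(b)] $\G$ is integrable if and only if $(D_{X^S}S)Y-(D_{Y^S}S)X=R(X,Y)v$;
\item[(c)] $\Pi_\G(X^S,Y^S)=\ip{(D_\xi S+S^2+J)X}{Y}$;
\item[(d)] if $\Pi_\G(X^S,Y^S)=f\ip XY$ with $f$ constant on the leaves of $\F$, then $\Pi_\G$ is parallel along $\F$ and, viewing $f$ as a function on $N$,
\begin{align*}
(\nb_\xi\Pi_\G)(X^S,Y^S)&=df(v)\ip XY+2f\ip{SX}Y,\\
(\nb_{Z^S}\Pi_\G)(X^S,Y^S)&=df(Z)\ip XY-f\,T_S(X,Y,Z).
\end{align*}
\end{enumerate}
\end{lemma}

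\begin{proof}
From \eqref{brackets} we get
\begin{align*}
[\xi,X^V]&=(D_\xi X+SX)^V-X^S,\\
[Z^S,X^V]&=(D_{Z^S}X-(D_{X^V}S)Z)^V-(D_{X^V}Z)^S+\ip XZ\xi,\\
[\xi,X^S]&=(D_\xi X-SX)^S+((D_\xi S+S^2+J)X)^V,\\
[X^S,Y^S]&=(D_{X^S}Y-D_{Y^S}X)^S+((D_{X^S}S)Y-(D_{Y^S}S)X-R(X,Y)v)^V.
\end{align*}
The last two lines give (b) and (c). The first two, with \eqref{bl} and $\nabla^\F=D$, give
\begin{equation}\label{conn}
\begin{gathered}
\nb_\xi X^V=(D_\xi X+SX)^V,\qquad \nb_{Z^V}X^V=(D_{Z^V}X)^V,\\
\nb_{Z^S}X^V=(D_{Z^S}X-(D_{X^V}S)Z)^V,
\end{gathered}
\end{equation}
whence (a). On $\G$ the connection $\nb$ is dual to \eqref{conn} under the pairing $2d\eta(X^V,Y^S)=\ip XY$, whence (d).
\end{proof}

The next lemma is a classical argument of \'E.~Cartan.

\begin{lemma}\label{cartan}
Let $n\geq2$ and let $\F$ be definite with $C_\F=0$. If $R(X,Y)v=0$ on $M$ for all $X,Y\in E$, then $\F$ has constant curvature.
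\end{lemma}

\begin{proof}
Differentiating along $Z^V$ by means of \eqref{fibre}, we obtain
\[
R(X,Y)Z=\ip YZJX-\ip XZJY.
\]
Take $Z=X\perp Y$ and pair with $X$. This gives $\ip{JY}X=0$, so $J$ is a multiple $K$ of the identity. Now $R(X,Y)Z$, $R(X,Y)v$ and $R(X,v)v$ are those of a space of constant curvature $K$, and they determine $R$ at $\pi(v)$. By Schur's lemma $K$ is constant.
\end{proof}

We can now describe all the $(\kappa,\mu)$-structures with a given definite eigenfoliation. They are the ones constructed in \cite{CM}, written in the local models of \cite{BKP} and \cite{LL1}. When $K=0$, the restriction $|a|\leq4$ of \cite[Theorem 3.4]{CM} is not needed.

\begin{proposition}\label{dictionary}
A definite Legendre foliation $\F$ is an eigenfoliation of a compatible $(\kappa,\mu)$-structure if and only if it has constant curvature $K$. These structures correspond bijectively to the numbers $a$ which have the sign of $\F$ and satisfy $a^2\neq4K$. The other eigenfoliation is $\HH$, and $\kappa,\mu$ are given by \eqref{constants} with $b=4K/a$. As $a$ varies, $I_M=\frac{a+b}{|a-b|}$ fills the following ranges:
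\[
\begin{array}{c|ccc}
 & K>0 & K=0 & K<0\\ \hline
\F\text{ positive} & I_M>1 & I_M=1 & |I_M|<1\\
\F\text{ negative} & I_M<-1 & I_M=-1 & |I_M|<1
\end{array}
\]
\end{proposition}

\begin{proof}
Suppose that $\F$ has constant curvature $K$. Then $\HH$ is integrable by Lemma \ref{graph}(b). Set
\begin{equation}\label{structure}
\varphi X^V=-\frac2aX^H,\quad \varphi X^H=\frac a2X^V,\quad\varphi\xi=0,\quad g=d\eta(\varphi\,\cdot,\cdot)+\eta\otimes\eta.
\end{equation}
Then $T\F\perp\HH$, $g(X^V,Y^V)=\frac1a\ip XY$ and $g(X^H,Y^H)=\frac a4\ip XY$, so this is a contact metric structure. By \eqref{brackets}, $h$ equals $\frac{a-b}4\neq0$ on $T\F$ and $-\frac{a-b}4$ on $\HH$. By \eqref{conn} with $S=0$, the connection $\nb$ acts as $D$ on both distributions, so it preserves $g$, $\varphi$ and $h$. Theorem \ref{CD} applies. Since $\Pi_\F=ag$ and $\Pi_\HH=bg$, formula \eqref{pang} yields \eqref{constants}, and the table follows.

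Conversely, let $\F$ and $\G$ be the eigenfoliations of a $(\kappa,\mu)$-structure. By Theorem \ref{CD}, $\Pi_\F=ag$ and $\Pi_\G=bg$ for constants $a\neq b$, and both forms are parallel. Hence $C_\F=0$, and $\G=\HH$ by Lemma \ref{graph}(a). Since $\varphi$ exchanges the two foliations, the identity $d\eta=g(\cdot,\varphi\,\cdot)$ forces \eqref{structure}. Parts (b) and (c) of Lemma \ref{graph} then give $R(X,Y)v=0$ and $J=\frac{ab}4I$. So $\F$ has constant curvature $ab/4$: this follows from Lemma \ref{cartan} if $n\geq2$ and is immediate if $n=1$.
\end{proof}

For a bi-Legendrian structure $(\F_1,\F_2)$, consider the three conditions
\begin{align*}
&(P_0)\qquad \nb_\xi\Pi_{\F_1}=0,\\
&(P_1)\qquad \nb_X\Pi_{\F_1}=0\ \text{ for all } X\in T\F_1,\text{ that is, } C_{\F_1}=0,\\
&(P_2)\qquad \nb_Y\Pi_{\F_1}=0\ \text{ for all } Y\in T\F_2.
\end{align*}

\begin{theorem}\label{two}
Let $(M,\eta)$ be a contact manifold of dimension at least $5$, and let $(\F_1,\F_2)$ be a bi-Legendrian structure with $\F_1$ definite. Assume one of the following:
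\begin{enumerate}
\item[(i)] $(P_1)$ and $(P_0)$ hold;
\item[(ii)] $(P_1)$ and $(P_2)$ hold;
\item[(iii)] $(P_0)$ and $(P_2)$ hold, and $\F_2$ is not flat.
\end{enumerate}
Then $\F_1$ has constant curvature $K$, so it is an eigenfoliation of the compatible $(\kappa,\mu)$-structures of Proposition \ref{dictionary}. In cases {\rm(i)} and {\rm(iii)} the other eigenfoliation is $\F_2$, both Pang invariants are parallel, and $\Pi_{\F_2}=4K\,\overline\Pi_{\F_1}$ on $T\F_2$.

Conversely, every $(\kappa,\mu)$-space carries a bi-Legendrian structure with $\F_1$ definite which satisfies $(P_0)$, $(P_1)$ and $(P_2)$.
\end{theorem}

\begin{proof}
The converse follows from Theorem \ref{CD}, since the two constants in \eqref{pang} cannot both vanish.

(i) Apply Lemma \ref{graph} to $\F=\F_1$ and $\G=\F_2$. By (a) we have $S=0$, and then $R(X,Y)v=0$ by (b). So $\F_1$ has constant curvature by Lemma \ref{cartan}, and $\F_2=\HH$. The remaining claims follow from Proposition \ref{dictionary}, Theorem \ref{CD}, Lemma \ref{graph}(c) and the formula $\Lambda X^H=-\frac12X^V$.

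(ii) With the same notation, $T_S=0$. The form $\ip{(D_{X^V}S)Y}Z$ is then skew in $X,Y$ and symmetric in $Y,Z$, so it vanishes. Hence $S$ is parallel along the leaves of $\F_1$ and commutes with the curvature of $D$ along them, that is, with all skew endomorphisms of $E$. Being symmetric, $S=fI$, where $f$ is locally a function on $N$. Lemma \ref{graph}(b) becomes
\[
R(X,Y)v=df(X)Y-df(Y)X.
\]
Fix $x\in N$ and $A,B\in T_xN$. For $w$ in the open cone over the plaque at $x$, put $X=\ip wwA-\ip Aww$ and $Y=\ip wwB-\ip Bww$. Then
\[
R(X,Y)w=\sqrt{\ip ww}\,\bigl(df(X)Y-df(Y)X\bigr).
\]
The left-hand side and the bracket are polynomial in $w$. The quadratic form $\ip ww$ is irreducible, so its square root is not a rational function on any open set. Therefore both sides vanish, and Lemma \ref{cartan} applies.

(iii) This case is an analogue of Numata's theorem on Landsberg spaces (\cite{Numata}). Let $\gamma$ be the definite form on $T\F_2$ which is dual to $\Pi_{\F_1}$ under the pairing $2d\eta$. By $(P_2)$ it is $\nabla^{\F_2}$-parallel, so $\gamma(R^{\F_2}(Y,Y')Y,Y)=0$. By \eqref{gauss}, $\Pi_{\F_2}(Y,Y')=0$ whenever $\gamma(Y,Y')=0$. Hence $\Pi_{\F_2}=f\gamma$ for a function $f$. Now \eqref{codazzi} reads $Y(f)Y'=Y'(f)Y$, so $f$ is constant on the leaves of $\F_2$, because $n\geq2$. Thus $(P_2)$ alone implies
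\begin{equation}\label{P2}
\Pi_{\F_2}=f\gamma,\qquad C_{\F_2}=0.
\end{equation}

On each component of the non-empty open set $\{f\neq0\}$ we may apply Lemma \ref{graph} with the roles exchanged, $\F=\F_2$ and $\G=\F_1$. There $\Pi_{\F_1}(X^S,Y^S)=f\ip XY$. By (d) and $(P_0)$ we have $S=-\frac{df(v)}{2f}I$, so that $D_{X^V}S=-\frac{df(X)}{2f}I$. Using (d) again,
\[
C_{\F_1}(Z^S,X^S,Y^S)=df(Z)\ip XY+\tfrac12df(X)\ip YZ+\tfrac12df(Y)\ip XZ.
\]
By \eqref{codazzi} this is symmetric in $Z$ and $X$. Hence $df(Z)X=df(X)Z$, and $df$ vanishes on $v^\perp$. Since $v$ ranges over an open subset of the fibre, $df=0$. So $f$ is locally constant wherever it is non-zero, and is therefore a non-zero constant on $M$. The last formula now gives $C_{\F_1}=0$, and we are in case (i).
\end{proof}

On a closed manifold, a negative definite foliation needs no partner. The idea comes from the theorem that a Lorentzian manifold of dimension at least $3$ with bounded timelike sectional curvature has constant curvature (\cite{DN}, \cite{Harris}). Here the Lorentzian manifolds exist only locally, but the leaves are complete, and this turns out to be enough.

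\begin{theorem}\label{one}
On a closed contact manifold $(M,\eta)$ of any dimension $2n+1\geq3$, every negative definite Legendre foliation $\F$ with $C_\F=0$ has constant curvature. Hence $(M,\eta)$ admits a compatible $(\kappa,\mu)$-structure with $I_M<1$ if and only if it carries such a foliation.
\end{theorem}

\begin{proof}
The form $-\Pi_\F$ is a Riemannian metric on the leaves, with Levi Civita connection $D$. It is complete because $M$ is closed. Let $\sigma:\R\to M$ be a unit speed geodesic of a leaf, and write $\sigma'=e^V$, so that $\ip ee=-1$. Let $X$ be a parallel section of $E$ along $\sigma$, orthogonal to $e$. In any chart of Lemma \ref{model}, $\sigma$ is a curve $v(t)$ in a fixed space $T_xN$, and \eqref{fibre} gives
\[
v'=e,\qquad e'=v,\qquad X'=0.
\]

Let $n\geq2$. The function $j(t)=\ip{JX}X$ is defined on $\R$, and it is bounded since $M$ is compact and $X$ has constant length. In each chart, $j=\ip{R(X,v)v}X$ is a fixed quadratic form evaluated at $v(t)$, so $j'''=4j'$. This equation holds on the whole line, and its bounded solutions are constant. Therefore
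\[
0=j'(0)=2\ip{R(X,e)v}X
\]
for all orthogonal $X,e\in E$. It follows that the trilinear form $\ip{R(X,Y)v}Z$ on $E$ is alternating. By the first Bianchi identity it vanishes, and Lemma \ref{cartan} applies.

Let $n=1$. The curvatures of the local surfaces $N$ define a function $K$ on $M$ which is constant on the leaves. The bounded function $y(t)=(\xi K)(\sigma(t))=dK(v(t))$ satisfies $y''=y$, so it vanishes. Thus $dK(v)=0$ and $dK(e)=y'=0$, and $K$ is constant.

The last assertion follows from Proposition \ref{dictionary} and from \eqref{pang}, by which $\D(-\lambda)$ is negative definite exactly when $I_M<1$.
\end{proof}

\begin{corollary}\label{single}
Let $(\F_1,\F_2)$ be a bi-Legendrian structure on a closed contact manifold of dimension at least $5$, with $\F_1$ definite and $\F_2$ negative definite. If $(P_2)$ holds, then $\F_2$ is an eigenfoliation of a compatible $(\kappa,\mu)$-structure.
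\end{corollary}

\begin{proof}
Combine \eqref{P2} with Theorem \ref{one}.
\end{proof}

We now study the topology of a closed $(\kappa,\mu)$-space $M$. Let $\F=\D(\lambda)$ if $I_M>-1$ and $\F=\D(-\lambda)$ if $I_M\leq-1$. This foliation is positive definite in the first case and negative definite in the second. Let $K$ be its curvature, and let $N_K$ be the complete simply connected space of constant curvature $K$ and of the corresponding signature. Let $W$ be a connected component of $T_1N_K$, and let $G$ be the group of isometries of $N_K$ which preserve $W$. By Proposition \ref{dictionary}, the five classes of \cite{CM} correspond to the following spaces.
\[
\begin{array}{c|c|c|c}
\text{class} & \text{range} & N_K & W\\ \hline
\rm (I) & I_M>1 & \text{sphere} & \text{compact}\\
\rm (II) & |I_M|<1 & \text{hyperbolic space} & \R^{n+1}\times S^n\\
\rm (III) & I_M<-1 & \text{universal anti-de Sitter space} & \R^{2n+1}\\
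\rm (IV) & I_M=1 & \text{Euclidean space} & \R^{n+1}\times S^n\\
\rm (V) & I_M=-1 & \text{Minkowski space} & \R^{2n+1}
\end{array}
\]

\begin{lemma}\label{quotient}
If $n\geq2$, then $(M,\eta)$ is isomorphic to $\Gamma\backslash W$, where $\Gamma\cong\pi_1(M)$ is a cocompact lattice in $G$. The group $\Gamma$ is finite in class {\rm(I)}, virtually $\Z^{n+1}$ in class {\rm(IV)}, and non-amenable in the other classes.
\end{lemma}

\begin{proof}
A space of constant curvature $K$ is locally isometric to $N_K$, and an isometry between connected open subsets of $N_K$ extends to $N_K$ (\cite[Chapter 8]{ONeill}). So Lemma \ref{model} gives $M$ a $(G,W)$-structure. The group $G$ acts transitively on $W$ with compact stabilizer $O(n)$, and $M$ is closed. Hence the structure is complete (\cite[\S3.4]{Thurston}). For $n\geq2$ the space $W$ is simply connected, so $M=\Gamma\backslash W$. The last assertion is clear in class (I) and is Bieberbach's theorem in class (IV). In the other classes $G$ is non-amenable, and so are its lattices.
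\end{proof}

\begin{lemma}\label{poincare}
If $n\geq2$ and $I_M=-1$, then $n\leq3$, and $\pi_1(M)$ has a subgroup of finite index with trivial centre.
\end{lemma}

\begin{proof}
The identity component of $G$ is $SO_0(1,n)\ltimes\R^{n+1}$. Let $\Gamma_0$ be its intersection with $\Gamma$. In a connected Lie group whose Levi subgroup has no compact factor, a lattice meets the radical in a lattice and projects to a lattice modulo the radical (\cite[Corollary 8.28]{Rag}, see also \cite{Geng}). So the translations in $\Gamma_0$ form a lattice $L\subset\R^{n+1}$, and the linear parts form a cocompact lattice $\Delta\subset SO_0(1,n)$ which preserves $L$.

By the Borel density theorem (\cite[Chapter V]{Rag}), $\Delta$ fixes no non-zero vector, and its invariant quadratic forms are the multiples of $\ip\cdot\cdot$. A central element of $\Gamma_0$ commutes with $L$, so it is a translation. This translation is fixed by $\Delta$, so it is trivial.

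In a basis of $L$, the invariance of a quadratic form under $\Delta$ is a linear system with integer coefficients. Hence a non-zero multiple of $\ip\cdot\cdot$ is rational on $L$. Suppose that $n\geq4$. By Meyer's theorem an indefinite rational form in at least five variables represents zero (\cite[Chapter IV]{Serre}), so $L$ contains a null vector $w\neq0$. Choose boosts $g_k\in SO_0(1,n)$ with $g_kw\to0$. Write $g_k=c_k\delta_k$, with $\delta_k\in\Delta$ and $c_k$ in a fixed compact set. Then the non-zero vectors $\delta_kw\in L$ tend to $0$, which is impossible.
\end{proof}

\begin{theorem}\label{existence}
Let $n\geq1$, $\kappa<1$ and $\mu\in\R$. There is a closed contact metric $(\kappa,\mu)$-space of dimension $2n+1$ if and only if $n\leq3$ or $\mu\neq2+2\sqrt{1-\kappa}$. In particular, closed $(\kappa,\mu)$-spaces with $I_M=-1$ exist exactly in dimensions $3$, $5$ and $7$.
\end{theorem}

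\begin{proof}
The equation $\mu=2+2\sqrt{1-\kappa}$ means $I_M=-1$, so the condition is necessary by Lemma \ref{poincare}.

For the converse, let $a$ and $b$ be the numbers $2-\mu\pm2\lambda$, where $a$ is the larger one if this is positive and the smaller one otherwise. Put $K=ab/4$. By Proposition \ref{dictionary} it suffices to find a closed contact manifold with a Legendre foliation of curvature $K$ and of the sign of $a$. Recall that every connected linear semisimple Lie group has a torsion-free cocompact lattice (\cite{Borel}).

If $a>0$, take $T_1N$ for a closed Riemannian manifold $N$ of constant curvature $K$. If $a<0$, then $K\geq0$. For $K>0$, the space $SO_0(2,n)/SO(n)$ is a component of the unit tangent bundle of the quadric $\ip xx=1/K$ in $\R^{2,n}$, and we divide it by a torsion-free cocompact lattice of $SO_0(2,n)$.

There remains the case $a<0$, $K=0$, $n\leq3$. Give $\R^{n+1}$ the flat metric $q=7x_0^2-x_1^2-\dots-x_n^2$. This form has no non-trivial rational zero, because $7$ is not a sum of three rational squares. Hence $SO(q,\Z)$ is cocompact in $SO(q,\R)$ (\cite{MT}). Let $\Delta$ be a torsion-free subgroup of finite index contained in the identity component. Then $\Delta\ltimes\Z^{n+1}$ acts freely, properly and cocompactly on $W$.
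\end{proof}

The implication (i)$\Rightarrow$(ii) in the next theorem is \cite[Corollary 3.7]{CM}. For the part of the proof concerning hyperbolic lattices, compare \cite{Chen} and \cite{BFMT}, which treat regular Sasakian structures and arithmetic lattices, respectively.

\begin{theorem}\label{sasaki}
For a closed $(\kappa,\mu)$-space $M$ of dimension at least $5$, the following are equivalent:
\begin{enumerate}
\item[(i)] $|I_M|>1$;
\item[(ii)] $\eta$ admits a compatible Sasakian structure;
\item[(iii)] some contact form defining $\ker\eta$ admits a compatible K-contact structure;
\item[(iv)] $M$ is homotopy equivalent to a closed Sasakian manifold.
\end{enumerate}
\end{theorem}

\begin{proof}
Since (ii) implies (iii) and (iv), we must show that both of these fail when $|I_M|\leq1$. They are inherited by finite covers, so we may pass to such a cover.

Let $I_M=-1$. By Lemmas \ref{quotient} and \ref{poincare} we may assume that $M$ is aspherical and that $\pi_1(M)$ has trivial centre. By (S1), either (iii) or (iv) would give a non-trivial circle action on a closed manifold with these two properties. No such action exists, by a theorem of Conner and Raymond (\cite{CR}).

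Let $-1<I_M\leq1$. By Lemma \ref{quotient} and the theorems of Bieberbach and Selberg, we may assume that $(M,\eta)=T_1N$, where $N^{n+1}$ is a flat torus or a closed hyperbolic manifold. If the standard contact structure on the unit tangent bundle of a closed manifold of dimension at least $2$ has a periodic Reeb flow, then that manifold has finite fundamental group (\cite{FLS}). Together with (S1), this excludes (iii).

If $N$ is a torus, then $M=T^{n+1}\times S^n$, and (iv) contradicts (S3).

Finally, let $N$ be hyperbolic. The group $\Gamma=\pi_1(M)=\pi_1(N)$ is torsion free and has trivial centre. Suppose that $\Gamma$ is the fundamental group of a closed Sasakian manifold $M'$. By (S1) we may take its Reeb flow to be a circle action. The class of an orbit is central, hence trivial, so the action lifts to the universal cover $\widetilde{M'}$. The group $\Gamma$ acts properly on the simply connected space $\widetilde{M'}/S^1$, and it acts freely because it is torsion free. Thus $\Gamma=\pi_1(M'/S^1)$. Resolving quotient singularities does not change the fundamental group (\cite[Theorem 7.8]{Kollar}). So, by (S2), $\Gamma$ is the fundamental group of a smooth projective variety. This contradicts the theorem of Carlson and Toledo (\cite{CT}) that the fundamental group of a closed real hyperbolic manifold of dimension at least $3$ is not a K\"ahler group.
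\end{proof}

\begin{corollary}
Homotopy equivalent closed $(\kappa,\mu)$-spaces of dimension at least $5$ belong to the same class {\rm(I)--(V)}.
\end{corollary}

\begin{proof}
By Lemma \ref{quotient}, the aspherical spaces are those of classes (III) and (V), and Theorem \ref{sasaki} separates these two. The other three classes are separated by the fundamental group.
\end{proof}

We finish by showing that the hypotheses of Theorems \ref{two} and \ref{one} are needed. In the three examples $n\geq2$.

\begin{example}
\emph{Condition $(P_1)$ alone does not suffice, and Theorem \ref{one} fails for positive foliations.} Let $M=T_1(S^1\times S^n)$. Let $\F_1$ be the vertical foliation and $\F_2$ its image under the geodesic flow at a small time $t>0$. The two foliations are transverse and positive definite, and both have vanishing Cartan tensor. Since $\pi_1(M)=\Z$, Lemma \ref{quotient} and (S3) show that $M$ carries no $(\kappa,\mu)$-structure and no Sasakian structure, for any contact form.
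\end{example}

\begin{example}
\emph{In Theorem \ref{two}{\rm(iii)} the foliation $\F_2$ must be non-flat, and in Theorem \ref{one} the condition $C_\F=0$ is needed.} We use contact manifolds from \cite{MNW}. On $\R^{n+1}\times\{t\in\R^{n+1}:\sum t_i=0\}$, consider $\eta=\sum_{i=0}^ne^{t_i}dx_i$. Take a totally real number field of degree $n+1$, with embeddings $\sigma_i$, ring of integers $\mathcal O$ and group of totally positive units $U$. By Dirichlet's unit theorem, the maps
\[
(x_i,t_i)\longmapsto\bigl(\sigma_i(u)x_i+\sigma_i(m),\ t_i-\log\sigma_i(u)\bigr),\qquad (m,u)\in\mathcal O\rtimes U,
\]
define a closed quotient $M$. The form $\eta$ and the foliations $\F_1=\{dx=0\}$ and $\F_2=\{dt=0,\ \eta=0\}$ descend to $M$.

For constant vector fields $X,X'$ tangent to $\F_1$, one has $\Pi_{\F_1}(X,X')=-\frac1{n+1}\sum X_iX_i'$. By \eqref{bl} these fields are parallel along $T\F_2\oplus\R\xi=\{dt=0\}$. So $\F_1$ is negative definite, $\F_2$ is flat, and $(P_0)$ and $(P_2)$ hold. However, $M$ is aspherical and $\pi_1(M)$ is solvable with trivial centre. By Lemma \ref{quotient}, (S1) and \cite{CR}, it carries no $(\kappa,\mu)$-structure and no Sasakian structure.
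\end{example}

\begin{example}
\emph{Condition $(P_2)$ alone does not suffice, and compactness is needed in Theorem \ref{one} and Corollary \ref{single}.} Let $N=(0,\infty)\times\R^n$ with the metric $dr^2-r^6|dy|^2$. Let $M\subset T_1N$ consist of the vectors $v=c\,\partial_r+s\,w$, where $c=\cosh t$, $s=\sinh t$, $t>0$, $w\perp\partial_r$ and $\ip ww=-1$. Put $e=(cv-\partial_r)/s$, and let $X,Y$ denote elements of $E$ orthogonal to $e$. Define
\[
Se=\alpha e,\qquad SX=\beta X,\qquad \alpha=\frac{2s+2c}r,\qquad\beta=\frac{s+2c}r.
\]
The formulas for a warped product give
\begin{gather*}
\xi r=c,\quad \xi t=-\frac{3s}r,\quad e^Sr=s,\quad e^St=\alpha-\frac{3c}r,\quad X^Sr=X^St=0,\\
D_\xi e=D_{e^S}e=0,\qquad D_{X^S}e=\frac1s\Bigl(c\beta-\frac3r\Bigr)X,\\
Je=-\frac6{r^2}e,\quad JX=\frac{9s^2-6c^2}{r^2}X,\quad R(e,X)v=-\frac{3sc}{r^2}X,\quad R(X,Y)v=0.
\end{gather*}
It follows that $(D_{X^S}S)Y$ is symmetric in $X,Y$, and that
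\begin{gather*}
(D_{e^S}S)X-(D_{X^S}S)e=e^S(\beta)X-(\alpha-\beta)D_{X^S}e=-\frac{3sc}{r^2}X,\\
D_\xi S+S^2+J=-\frac4{r^2}I.
\end{gather*}
By Lemma \ref{graph}, the graph of $S$ is a positive definite Legendre foliation $\F_1$, and $\Pi_{\F_1}$ is parallel along the negative definite vertical foliation $\F_2$. Yet $N$ does not have constant curvature, and Lemma \ref{graph}(d) gives $C_{\F_1}(e^S,e^S,e^S)=-8(3s+2c)/r^3\neq0$. So neither foliation is an eigenfoliation of a $(\kappa,\mu)$-structure.
\end{example}

\begin{remark}
Theorem \ref{two} fails in dimension $3$, since the vertical and horizontal foliations over any Riemannian surface satisfy all three conditions. Theorem \ref{sasaki} fails there too, since the unit tangent bundle of a closed oriented hyperbolic surface is diffeomorphic to a Sasakian manifold. It also fails without compactness. Indeed, on the model $W$ of class (V) we have $\eta=d\ip vx-\ip x{dv}$. This is the standard form on the space of $1$-jets of functions on the hyperboloid, which is the contact form of the Sasakian Heisenberg group.
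\end{remark}

\begin{remark}
Two questions are not settled here. We do not know whether Corollary \ref{single} holds for positive definite $\F_2$. Nor do we know whether a closed $(\kappa,\mu)$-space of dimension at least $5$ with $-1<I_M\leq1$ can carry a K-contact structure with a different contact distribution.
\end{remark}

\end{document}
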